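\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{teo}{Theorem}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title[Invariant hypersurfaces on singular spaces]{Invariant hypersurfaces for holomorphic foliations on singular spaces}
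\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{37F75, 32S65}
\keywords{Foliations, Separatrices, Normal Singularities, Dual Complex}

\begin{abstract}
We prove that a non-dicritical codimension one foliation on a normal complex space of any dimension has a separatrix through every point whose resolution dual complex has first Betti number zero. This unifies the separatrix theorems of Camacho, Cano--Cerveau and Cano--Mattei, and it applies to all rational singularities. On isolated singularities of dimension at least three we show more. A $\Q$-Gorenstein normal sheaf forces a separatrix, even in the presence of saddle-nodes. In the absence of saddle-nodes, a separatrix exists as soon as the Betti number is at most one, which is false for surfaces and sharp for threefolds.
\end{abstract}

\maketitle

\section{Introduction}

R. Thom asked whether a germ of codimension one holomorphic foliation leaves invariant a germ of hypersurface (a {\it separatrix}). The answer on $(\C^2,0)$ is positive, by the theorem of C. Camacho and P. Sad \cite{CS}. On $(\C^3,0)$ there are the counterexamples of J.-P. Jouanolou \cite{J}, which are dicritical. In 1992, F. Cano and D. Cerveau \cite{CC} for $n=3$, and F. Cano and J.-F. Mattei \cite{CM} for $n>3$, showed that there is no other obstruction:

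\begin{teo}
A non-dicritical codimension one foliation on $(\C^n,0)$ has a separatrix.
\end{teo}

On a singular space the topology of the singularity is a second obstruction. In 1988, Camacho \cite{C} found foliations without separatrix on surface singularities whose resolution contains a cycle of curves, and he proved:

\begin{teo}
A foliation on a normal surface singularity whose dual graph is a tree has a separatrix.
\end{teo}

E. A. Santos \cite{S} obtained the same conclusion for an arbitrary graph, provided that the normal sheaf is $\Q$-Gorenstein and the foliation has no saddle-node. In higher dimension, separatrices on singular spaces are a basic tool of the minimal model program for foliations \cite{CaSp}. The closest result we know is due to C. Spicer and R. Svaldi \cite{SS}: a log canonical foliation, possibly dicritical, on an isolated klt threefold singularity has a separatrix.

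Let $(X,p)$ be a germ of normal complex space of dimension $n\geq2$. A {\it foliation} $\F$ on $X$ is a singular holomorphic foliation of codimension one on $X_\reg$. By Levi's extension theorem it is given by a meromorphic $1$-form, so it lifts to any resolution of $X$. A {\it separatrix through $x$} is a convergent germ of invariant hypersurface at $x$. We say that $\F$ is {\it non-dicritical at $x$} if, on every resolution of $(X,x)$, all prime divisors in the fibre over $x$ are invariant. We say that $\F$ is {\it non-dicritical} if this holds at all points near $p$. The normal sheaf $N_\F$ is {\it $\Q$-Gorenstein} if some positive power of it is trivial on $X_\reg$ near $p$.

Take a projective resolution $\pi:Y\to X$ such that $E=\pi^{-1}(p)$ is a simple normal crossing divisor. The {\it dual complex} $\Delta$ has a vertex for each component of $E$, an edge for each component of an intersection of two of them, and so on. The number
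\[
b(X,p)=\dim H^1(\Delta,\Q)
\]
does not depend on $\pi$. It is zero at smooth points, and for surfaces it is zero exactly when the dual graph is a tree. The two theorems above suggest the question:

{\it On which singular spaces does every non-dicritical foliation have a separatrix?}

Our main result is:

\begin{main}\label{T1}
Let $\F$ be a foliation on a normal germ $(X,p)$ of any dimension, non-dicritical at $p$. If $b(X,p)=0$, then $\F$ has a separatrix through $p$.
\end{main}

The singularity need not be isolated, and saddle-nodes are allowed. The hypothesis holds for rational singularities (so for klt ones), for $\Q$-factorial germs, and for isolated Cohen--Macaulay singularities of dimension at least three; see Corollary \ref{classes}.

When $b(X,p)>0$ we have two further criteria. The first extends the theorem of Santos to every dimension. It also shows that his hypothesis on saddle-nodes (Definition \ref{test}) can be dropped when $X$ is smooth in codimension two, for instance on an isolated singularity of dimension at least three.

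\begin{main}\label{T2}
Let $\F$ be a non-dicritical foliation on $(X,p)$, $n\geq3$, whose normal sheaf is $\Q$-Gorenstein. If $\F$ has no saddle-node, or if $X$ is smooth in codimension two, then $\F$ has a separatrix through $p$.
\end{main}

The second says that on such spaces one cycle is not enough to reproduce Camacho's examples.

\begin{main}\label{T3}
Let $(X,p)$, $n\geq 3$, be smooth in codimension two, with $b(X,p)\leq1$. Then every non-dicritical foliation on $X$ with no saddle-node has a separatrix through $p$.
\end{main}

The bound on $b(X,p)$ is sharp in every dimension in Theorem \ref{T1}, and in dimension three in Theorem \ref{T3} (Example \ref{cusp}).

Section \ref{S2} studies the Camacho--Sad indices on a reduction of singularities of a threefold. Section \ref{S3} reduces the three theorems to threefolds, following the strategy of \cite{CM}. Section \ref{S4} contains their proofs.

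We use the residual representation of \cite{S} and M. Toma's idea \cite{T} of keeping only the strong side of each saddle-node. On surfaces this works because a subgraph of a tree has no cycles. A subcomplex of a simply connected complex may have cycles, and the new point in Theorem \ref{T1} is that the {\it orders} of the saddle-nodes extend the modulus of the residual representation to the whole complex. Theorem \ref{T3} has an arithmetic proof, which compares the Galois conjugates of that representation. For foliations on surfaces we refer to \cite{B}.

\section{Reduction and Indices}\label{S2}

\subsection{Basic Notions}

We work with small representatives of $(X,p)$ and shrink them freely. Recall the negativity lemma \cite[Lemma 3.6.2]{BCHM}. Its proof, by cutting down to a surface and using that exceptional curves have negative definite intersection matrix, is the same for analytic germs.

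\begin{lemma}\label{neg}
Let $Y\to X$ be a projective resolution and $G$ an exceptional real divisor with some positive coefficient. Then a component of $G$ with positive coefficient is covered by compact curves $\Gamma$ with $G\cdot\Gamma<0$.
\end{lemma}

In particular, the exceptional prime divisors are independent in $H^2(Y,\Q)$. The Gysin sequence and the retraction of $Y$ onto $E=\pi^{-1}(p)$ then give
\begin{equation}\label{H1}
H^1(E,\Q)\simeq H^1(Y,\Q)\simeq H^1(X_\reg,\Q).
\end{equation}
When $E$ has simple normal crossings, $H^1(\Delta,\Q)$ is the weight zero part $W_0H^1(E,\Q)$ of the mixed Hodge structure \cite{D}. A morphism of projective varieties which is an isomorphism on $H^1$ is an isomorphism on $W_0H^1$. Hence $b(X,p)=\dim W_0H^1(E,\Q)$ for every projective resolution.

\begin{definition}\label{test}
A {\it test germ at $x$} is a holomorphic germ $\varphi:(\C^2,0)\to(X,x)$ of generic rank two whose image is neither contained in $\Sing X\cup\Sing\F$ nor tangent to $\F$. We say that $\F$ {\it has no saddle-node} if $\varphi^*\F$ is never a saddle-node, for test germs at points near $p$.
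\end{definition}

On a manifold this is the complex hyperbolic condition of \cite{CRV}. Test germs also detect dicriticalness; compare \cite{CM}.

\begin{lemma}\label{dic}
The foliation $\F$ is dicritical at $x$ if, and only if, some test germ $\varphi$ at $x$ contracts to $x$ a smooth curve $\gamma$ which is not $\varphi^*\F$-invariant.
\end{lemma}

\begin{proof}
If a non-invariant divisor lies over $x$, take a general surface germ at a general point of it.

Conversely, given $\varphi$, we build resolutions $Y_0,Y_1,\dots$, starting with any $Y_0$. The lift $\varphi_k$ of $\varphi$ to $Y_k$ is holomorphic at general points of $\gamma$. Let $W_k$ be the smallest analytic set containing $\varphi_k(\gamma)$; it lies over $x$. Let $m_k\geq0$ be the order along $\gamma$ of $\varphi_k^*\omega_k$, where $\omega_k$ is a local generator of the foliation on $Y_k$. If $\omega_k$ vanishes on $W_k$, blow up $W_k$ and resolve the singular points of the result. Over general points of $W_k$ the pull-back of $\omega_k$ is divisible by the exceptional equation, so $m_{k+1}<m_k$.

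Thus for some $k$ the foliation is regular at the image of a general point of $\gamma$. A local first integral there is not constant on $W_k$, since $\gamma$ is not invariant. So the divisor obtained by blowing up $W_k$ is not invariant.
\end{proof}

\subsection{Simple Singularities on Threefolds}\label{simple}

In the rest of this section $n=3$ and $\F$ is non-dicritical at $p$. We apply Hironaka's theorem, and then Cano's reduction theorem \cite{Cano}, which holds for germs of smooth threefolds along compact analytic sets. We get a composition of blow-ups $\pi:Y\to X$ such that:
\begin{enumerate}
\item $Y$ is smooth and the exceptional set $D$ is a simple normal crossing divisor;
\item $E=\pi^{-1}(p)$ is the union of the compact components of $D$;
\item $\G=\pi^*\F$ has simple singularities adapted to $D$.
\end{enumerate}
Let $D^\inv\supset E$ be the union of the invariant components of $D$. Fix an effective divisor $Z$ with support $D$ such that $-Z$ is $\pi$-ample.

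We recall the content of (3) from \cite{CC,Cano}. At a singular point $q$ there are $\tau\in\{2,3\}$ and formal coordinates in which $\G$ is generated by $x_1\cdots x_\tau$ times one of the forms
\[
\sum_{i=1}^\tau\lambda_i\frac{dx_i}{x_i},\qquad
\sum_{i=1}^s p_i\frac{dx_i}{x_i}+\psi(x_1^{p_1}\cdots x_s^{p_s})\sum_{i=2}^\tau\lambda_i\frac{dx_i}{x_i}.
\]
Here $1\leq s\leq\tau$, the $p_i$ are positive integers, $\psi\neq0$ and $\psi(0)=0$. The $\lambda_i$ (those with $i>s$, in the second form) satisfy no non-trivial linear relation with non-negative integer coefficients.

The formal invariant surfaces at $q$ are the $\{x_i=0\}$, $i\leq\tau$, and $\Sing\G$ is the union of their pairwise intersections. Either all these surfaces are components of $D$, or all but one are. In the latter case $q$ is a {\it trace point}, and we call $S_q$ the remaining surface. No singular curve lies in a non-invariant component of $D$. If $\tau=2$, then $\G$ is analytically the product of a reduced plane singularity with a disc.

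A component $C$ of $\Sing\G$ is therefore either a {\it double curve} of $D^\inv$ or a {\it trace curve}, and it has a well defined transversal type. This type is non-degenerate, or else a saddle-node with formal model
\[
x^{k+1}dy-y(1+\nu x^k)dx .
\]
We call $k=k(C)\geq1$ its {\it order}. The {\it strong} separatrix $\{x=0\}$ converges and has Camacho--Sad index zero. The {\it weak} one $\{y=0\}$ may diverge. Both separatrices of a non-degenerate type converge.

For an invariant surface $S\supset C$, let $\delta(S,C)$ be minus the Camacho--Sad index of $S$ in the transversal type of $C$. For the two surfaces through a non-degenerate curve, these numbers are inverse to each other.

At a point with $\tau=3$, write $C_{ij}=\{x_i=x_j=0\}$ and $\delta_{ij}=\delta(\{x_i=0\},C_{ij})$. One of the following holds.
\begin{itemize}
\item[(P1)] The three curves are non-degenerate, and $\delta_{12}\delta_{23}\delta_{31}=1$.
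\item[(P2)] $C_{13}$ and $C_{23}$ are saddle-nodes with weak surface $\{x_3=0\}$. The curve $C_{12}$ is non-degenerate, and $\delta_{12}=k(C_{23})/k(C_{13})$.
\item[(P3)] $C_{12}$ and $C_{13}$ are saddle-nodes of the same order, with strong surface $\{x_1=0\}$. The curve $C_{23}$ is non-degenerate.
\end{itemize}
Indeed, linear parts and multiplicities of the singular scheme along the three curves can be computed in formal coordinates. The first normal form, and the second with $s=3$, give (P1). The case $s=2$ gives (P2), with $\delta_{12}=p_2/p_1$ and $k(C_{i3})=p_i\operatorname{ord}\psi$. The case $s=1$ gives (P3).

Let $D_i$ be an invariant component and $\Gamma\subset D_i$ a compact irreducible curve not contained in $\Sing\G$. The Camacho--Sad formula reads
\begin{equation}\label{CSf}
D_i\cdot\Gamma+\sum_{C\subset D_i}\delta(D_i,C)\,(C\cdot\Gamma)_{D_i}=0 .
\end{equation}
To see this, write locally $D_i=\{x=0\}$ and $\omega=P\,dx+x\eta$. The closed forms $(\eta/P)|_{D_i}$ define Bott's meromorphic connection on $\OO_Y(D_i)|_{D_i}$, with residue $\delta(D_i,C)$ along $C$, and \eqref{CSf} is the residue theorem. If $D_i$ is compact, then \eqref{CSf} holds for every curve in $D_i$, since very ample curves generate the numerical classes.

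\subsection{Convergent Traces}

The next lemma is the continuation argument of Cano and Cerveau \cite{CC}; see also \cite{CRV}. We include a proof for our setting.

\begin{lemma}\label{trace}
If $\F$ has no separatrix through $p$, then, after shrinking $X$, the surface $S_q$ diverges at every trace point $q$. In particular every trace curve is a saddle-node whose strong surface lies in $D$.
\end{lemma}

\begin{proof}
The set of trace points is closed. Let $\mathcal T$ be its relatively open subset where $S_q$ converges. We first show that $\mathcal T$ is closed. At points with $\tau=2$ this follows from the product structure.

Let $q\in\overline{\mathcal T}$ have $\tau=3$. Choose analytic coordinates with $D=\{xy=0\}$ in which $\{x=z=0\}$ is a trace curve contained, except perhaps for $q$, in $\mathcal T$. Then $S_q$ is a formal graph $z=g=\sum_{m\geq1}g_m(y)x^m$. Write $\omega=P\,dx+x(Q\,dy+R\,dz)$. Invariance gives
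\[
P(x,y,g)+xR(x,y,g)\,\partial_xg=0 .
\]
So $(\partial_zP+mR)(0,y,0)\,g_m$ is a polynomial in $g_1,\dots,g_{m-1}$ whose coefficients are holomorphic on a fixed disc. The factor in front of $g_m$ does not vanish for $y\neq0$, because the transversal type is reduced. By induction each formal series $g_m$ is holomorphic on that disc.

By uniqueness in this recursion, $g$ also describes $S_{q'}$ at the points $q'=(0,y,0)$ with $y\neq0$. Thus $|g_m|\leq c^m$ on a circle $|y|=r$, for some $c$. The maximum principle shows that $g$ converges, so $q\in\mathcal T$.

Suppose that $\mathcal T$ meets $E$. For $q\in\mathcal T\cap E$, the points of $S_q\cap E$ belong to $\mathcal T$, because all components of $E$ are invariant. Hence the germs $S_q$ at the points of $\mathcal T\cap E$, and the empty germs at the other points of $E$, glue to a closed invariant surface in a neighbourhood of $E$. By Remmert's theorem its image gives a separatrix through $p$, a contradiction. So the closed set $\mathcal T$ misses $E$, and we remove it by shrinking $X$.
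\end{proof}

\subsection{Moduli of Indices}

\begin{lemma}\label{mod}
Suppose that $\F$ has no separatrix through $p$. Let $I$ be a non-empty set of invariant components of $D$, none of which is weak along a singular curve. Then there are no numbers $r_i>0$, $i\in I$, with the following property: for each $i\in I$ and each non-degenerate double curve $C\subset D_i\cap D_j$, we have $j\in I$ and $|\delta(D_i,C)|=r_j/r_i$.
\end{lemma}

\begin{proof}
Otherwise put $R=\sum_{i\in I}r_iD_i$. Let $i\in I$, and let $\Gamma\subset D_i$ be a compact irreducible curve not in $\Sing\G$. The saddle-nodes in $D_i$, which include its trace curves, have $\delta(D_i,C)=0$. So \eqref{CSf} gives
\[
R\cdot\Gamma=r_i\sum_{C\subset D_i}\bigl(|\delta(D_i,C)|-\re\delta(D_i,C)\bigr)(C\cdot\Gamma)_{D_i}\geq0 .
\]
This contradicts Lemma \ref{neg}.
\end{proof}

The non-compact components add no cohomology in degree one.

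\begin{lemma}\label{inj}
Let $\Delta'\supset\Delta$ be the dual complex of $D^\inv$. Then $H^1(\Delta',\R)\to H^1(\Delta,\R)$ is injective.
\end{lemma}

\begin{proof}
For a small representative, each non-compact component $D_j$ meets $E$ in a connected curve, and each double curve meets $E$. A class in the kernel is given by a cocycle which vanishes on $\Delta$. The edges from $j$ to $\Delta$ are the components of $D_j\cap E$, and two components which meet are sides of a triangle. So the cocycle has the same value on all these edges, and a coboundary makes this value zero. Each remaining edge is a side of a triangle with a vertex in $\Delta$, so the cocycle vanishes on it too.
\end{proof}

\section{Three-Dimensional Sections}\label{S3}

In this section $n\geq4$ and $c=n-3$.

\subsection{Generic Product Structure}

At a point $q$ of a foliated manifold, let $\Theta_q$ be the space of values at $q$ of the holomorphic vector fields tangent to the foliation. The foliation is locally the product of a plane foliation with $\C^{n-2}$ exactly where $\dim\Theta_q\geq n-2$, and this fails on an analytic set. The next lemma is a weak form of the generic equireduction of \cite{CM}, with no hypothesis of non-dicriticalness.

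\begin{lemma}\label{prod}
There are a resolution $\sigma:X'\to X$ and an analytic set $B\subset X$ of dimension at most $n-3$ such that $\F'=\sigma^*\F$ is locally such a product over $X-B$.
\end{lemma}

\begin{proof}
Start with any resolution. It suffices to obtain the product structure at a general point $q$ of each component $C$ of $\Sing\F'$ with $\dim\sigma(C)=n-2$. Let $\omega$ generate $\F'$ at $q$, and let $\nu$ be its order along $C$.

Suppose that $\nu=1$. If $d\omega(q)\neq0$, the product structure is Kupka's theorem \cite{K}. Otherwise the linear part of $\omega$ is the differential of a non-zero quadratic form. By Loray's theorem \cite[Corollary 3]{L}, the foliation is then given in suitable coordinates $(z,w)\in\C^{n-1}\times\C$ by
\[
df_0(z)+w\,df_1(z)+w\,dw,\qquad df_0\wedge df_1=0 .
\]
Its singular set is $\{w=0,\ df_0=0\}$. Near a general point of $C$ we have $f_0=\text{const}+y^m$ for a coordinate $y$, and $f_1$ is a function of $y$. So $\F'$ is a product there.

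Suppose that $\nu\geq2$. Let $\mu(C)$ be the least Milnor number of the restriction of a local generator to a smooth surface germ through a point of $C_\reg$. It is finite by the transversality theorem of \cite{MM}. By semicontinuity it is attained by a general surface $P$ at a general point $q$.

Blow up $C$ and resolve the singular points of the result. Near $q$ write $C=\{x=y=0\}$ and $\omega=a\,dx+b\,dy+\sum e_k\,dz_k$, and let $P$ have tangent plane $z_k=s_kx+s'_ky$. Consider the polynomial
\[
xa_\nu+yb_\nu+\sum_k(s_kx+s'_ky)\,e_{k,\nu},
\]
where the index $\nu$ denotes the part of degree $\nu$ in $(x,y)$. If it is non-zero for general $q$ and $P$, the pull-backs of $\omega$ and of $\omega|_P$ both vanish to order exactly $\nu$ along the exceptional divisor. If it is identically zero, then $e_{k,\nu}=0$ and $xa_\nu+yb_\nu=0$, and both vanish to order exactly $\nu+1$.

In either case, on the strict transform of $P$, the new generator restricts to a generator of the blow-up of $\F'|_P$. By the blow-up formula for Milnor numbers of plane foliations \cite[Chapter 1]{B}, the Milnor numbers of this blow-up add up to at most $\mu(C)-(\nu^2-\nu-1)$. Hence $\mu(C')<\mu(C)$ for every singular component $C'$ which dominates $C$. The other new components have images of dimension at most $n-3$ in $X$. So after finitely many steps $\nu=1$ along all the relevant components.
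\end{proof}

\subsection{General Sections}

Embed $(X,p)$ in $(\C^N,0)$. Let $\mathcal P$ be the space of polynomial maps $f:\C^N\to\C^c$ of degree at most two with $f(0)=0$. These maps realize every $1$-jet at every point other than $0$. Put $T_f=X\cap\{f=0\}$.

\begin{lemma}\label{transv}
For almost every $f\in\mathcal P$ there is a countable set $B_f\subset T_f$ such that $d(f\circ\sigma):\Theta_q\to\C^c$ is onto for all $q\in\sigma^{-1}(T_f-B_f)$.
\end{lemma}

\begin{proof}
For almost every $f$ the set $T_f\cap B$ is countable. By induction on dimension, $\sigma^{-1}(X-B-\{p\})$ is a countable union of locally closed submanifolds $V$ with the following properties. The map $\sigma$ is a submersion of $V$ onto a submanifold $W$, and $V$ is contained in $\Sing\F'$, or contained in a leaf, or transverse to $\F'$. In the last case the fibres of $V\to W$ are everywhere tangent or everywhere transverse to $\F'$. When they are tangent, we take $V$ so small that a first integral descends to $W$.

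In all cases there is a holomorphic subbundle $\mathcal D\subset TW$ of corank at most one such that $d\sigma(\Theta_q)\supset\mathcal D_{\sigma(q)}$ for all $q\in V$. For $V\subset\Sing\F'$ this uses Lemma \ref{prod}.

Consider the pairs $(x,f)\in W\times\mathcal P$ such that $f(x)=0$ and $df|_{\mathcal D_x}$ is not onto. They form an analytic set of codimension
\[
c+\max(0,\operatorname{rank}\mathcal D-c+1)\geq\dim W .
\]
Its fibre over almost every $f$ is therefore countable.
\end{proof}

Fix a general $f$ as in the lemma. Then $T_f$ has pure dimension three. It meets $\Sing X$, $\Sing\F$ and the image of the exceptional set of $\sigma$ in dimension at most one.

We use the local Lefschetz theorem (\cite{HL}, \cite[Part II, 1.3]{GM}) in this form: a general linear section of dimension at least three through $p$ induces isomorphisms on $\pi_0$ and $\pi_1$ of the smooth part of a small punctured neighbourhood of $p$. It applies to $T_f$, which is a linear section in the embedding by monomials of degrees one and two. In particular $(T_f,p)$ is irreducible. Let $(T,p)$ be its normalization and $\F_T$ the induced foliation.

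\begin{prop}\label{section}
With this notation:
\begin{enumerate}
\item $b(T,p)=b(X,p)$, and $T-\{p\}$ is smooth if $X$ is smooth in codimension two.
\item Each of the following properties passes from $\F$ to $\F_T$: non-dicritical at $p$, non-dicritical, no saddle-node, $\Q$-Gorenstein normal sheaf.
\item If $\F_T$ has a separatrix through $p$, then so does $\F$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take a projective resolution of $T$ which maps to a projective resolution of $X$. By \eqref{H1} and the Lefschetz theorem, the induced morphism between the fibres over $p$ is an isomorphism on $H^1$, hence on $W_0H^1$. The second assertion is Bertini's theorem.

(2) Test germs for $\F_T$ give test germs for $\F$. With Lemma \ref{dic}, this settles the first three properties. By Lemma \ref{transv}, $T_f$ is smooth and transverse to $\F$ outside a set of codimension two, and there $N_{\F_T}=N_\F|_T$.

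(3) Let $\Sigma\subset T_f$ be the image of a separatrix. Choose a linear map $\ell:\C^N\to\C^2$ with $\Sigma\cap\{\ell=0\}=\{p\}$. Choose a small $\varepsilon$ such that the compact set $K=\Sigma\cap\{|\ell|=\varepsilon\}$ misses $B_f$.

We first extend $\Sigma$ near $K$. At $q\in\sigma^{-1}(K)$ there are $c$ vector fields tangent to $\F'$ which lift the coordinate fields of $\C^c$ under $f\circ\sigma$. Their successive flows identify $X'$ locally with $\sigma^{-1}(T_f)\times\C^c$, and $\F'$ with a pull-back from the first factor. So the germ at $q$ of the strict transform of $\Sigma$ is the trace of a unique germ of invariant hypersurface. By uniqueness these germs glue along $\sigma^{-1}(K)$. Projecting by the proper map $\sigma$, we get an invariant hypersurface $H$ in a neighbourhood $U$ of $K$ in $X$, with $H\cap T_f=\Sigma\cap U$.

The preimage of $\{0\}\times\{|\ell|=\varepsilon\}$ under $(f,\ell):H\to\C^c\times\C^2$ is the compact set $K$. After shrinking, $H$ is thus a finite branched covering of $\{|f|<\eta,\ \varepsilon_1<|\ell|<\varepsilon_2\}$. Take a linear function $u$ such that $(f,\ell,u)$ has generic rank $n$ on $X$. Let $\chi$ be the characteristic polynomial of $u$ for this covering.

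By Hartogs' theorem, the coefficients of $\chi$ extend to $\{|f|<\eta,\ |\ell|<\varepsilon_2\}$. Then $\chi(f,\ell,u)=0$ defines a hypersurface in the corresponding open subset of $X$. An irreducible component which contains a branch of $H$ through a point of $K$ is invariant. It contains an open part of $\Sigma$, so it passes through $p$.
\end{proof}

\section{Existence of Separatrix}\label{S4}

For $n=2$, Theorem \ref{T1} is contained in Camacho's theorem. By Proposition \ref{section}, it is enough to prove the three theorems for $n=3$. In each proof we assume that $\F$ has no separatrix through $p$, and we use the notation of Subsection \ref{simple} and the conclusion of Lemma \ref{trace}.

\subsection{The Separatrix Theorem}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{inj}, $H^1(\Delta',\R)=0$. We apply this to two cocycles.

For an edge $C$ of $\Delta'$ oriented from $i$ to $j$, put $\theta(C)=1$ if $D_i$ is weak along $C$, $\theta(C)=-1$ if $D_j$ is weak along $C$, and $\theta(C)=0$ if $C$ is non-degenerate. By (P1)--(P3), $\theta$ is a cocycle. So $\theta(C)=l_j-l_i$ for a function $l$ on the vertices.

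Let $I$ be the set of vertices where $l$ is maximal. No component in $I$ is weak along a double curve, by maximality, or along a trace curve, by Lemma \ref{trace}. An edge with both ends in $I$ is non-degenerate. An edge with exactly one end in $I$ is a saddle-node, and that end is its strong surface.

Define a second alternating cochain, for $C$ oriented from $i$ to $j$, by
\[
\kappa(C)=\begin{cases}
\log|\delta(D_i,C)| & i\in I,\ j\in I,\\
\log k(C) & i\notin I,\ j\in I,\\
-\log k(C) & i\in I,\ j\notin I,\\
0 & i\notin I,\ j\notin I.
\end{cases}
\]
We check that its sum around each triangle is zero.
\begin{itemize}
\item With three vertices in $I$, this is (P1).
\item With two vertices in $I$ we are in case (P2), and the sum is $\log k(C_{13})+\log\delta_{12}-\log k(C_{23})=0$.
\item With one vertex in $I$ we are in case (P3), and the two orders cancel.
\item With no vertex in $I$ all terms vanish.
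\end{itemize}
Hence $\kappa(C)=u_j-u_i$ for a function $u$ on the vertices. The numbers $r_i=e^{u_i}$, $i\in I$, contradict Lemma \ref{mod}.
\end{proof}

\begin{cor}\label{classes}
Let $\F$ be a foliation on a normal germ $(X,p)$ of any dimension, non-dicritical at $p$. Then $\F$ has a separatrix through $p$ in each of the following cases:
\begin{enumerate}
\item $R^1\pi_*\OO_Y=0$ for a resolution $\pi:Y\to X$, for instance if $X$ has rational singularities;
\item $(X,p)$ is an isolated Cohen--Macaulay singularity of dimension at least three;
\item the analytic germ $(X,p)$ is $\Q$-factorial;
\item $H^1(X_\reg,\Q)=0$ for a small representative.
\end{enumerate}
\end{cor}

\begin{proof}
We show that $b(X,p)=0$. In case (4) this follows from \eqref{H1}. Case (2) is contained in (1). Indeed $H^1_E(Y,\OO_Y)=0$ by Grauert--Riemenschneider vanishing and duality, so $H^1(Y,\OO_Y)$ injects into $H^1(X-\{p\},\OO_X)=0$.

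A non-zero class $\alpha\in H^1(\Delta,\Z)$ gives a flat line bundle on $Y$ with monodromy $e^\alpha$. Its restriction to $E$ has infinite order, because holomorphic functions on the components of $E$ are constant. This bundle comes from $H^1(Y,\OO_Y)$, which excludes (1). In case (3), some power of it would be $\OO_Y(G)$ with $G$ exceptional and numerically trivial. Then $G=0$ by Lemma \ref{neg}, a contradiction.
\end{proof}

For example, canonical foliations on quasi-projective threefolds are non-dicritical \cite[Theorem 11.3]{CaSp}. So they have a separatrix through every klt singularity, isolated or not.

\subsection{Foliations with $\Q$-Gorenstein Normal Sheaf}

\begin{lemma}\label{isol}
Suppose that $n=3$, that $X-\{p\}$ is smooth, and that $\F$ is non-dicritical with no separatrix through $p$. Then $D^\inv=E$ and there are no trace curves.
\end{lemma}

\begin{proof}
Suppose that $D^\inv$ meets the fibre $\Phi$ over a point $x\neq p$. By Theorem \ref{T1} there is a separatrix through $x$; let $\Sigma$ be its strict transform. A point of $\Sigma\cap D^\inv$ would be a trace point with convergent $S_q$. So $\Sigma$ misses $D^\inv$, and $\G$ is regular along $\Sigma$. The components of the curve $\Phi$ are tangent to $\G$, since blowing up a transverse one would give a non-invariant divisor over $x$. Hence each component which meets $\Sigma$ lies in $\Sigma$. As $\Phi$ is connected, $\Phi\subset\Sigma$, a contradiction. Thus $D^\inv=E$.

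Write $Z=\sum a_iE_i+Z'$, with $Z'$ supported on the non-invariant components. For a trace curve $C$, let $E_C$ be the component of $E$ containing it and $a_C$ the coefficient of $E_C$. At each point $q$ where $C$ meets another component of $E$ there is a second trace curve $C_q$, and we are in case (P2). Formula \eqref{CSf} with $\Gamma=C$ gives $k(C)\,E_C\cdot C=-\sum_qk(C_q)$. Summing over all trace curves,
\[
\Bigl(\sum_ia_iE_i\Bigr)\cdot\Bigl(\sum_Ck(C)\,C\Bigr)=\sum_C\sum_{q}\bigl(k(C)\,a_{C_q}-k(C_q)\,a_C\bigr)=0,
\]
because each $q$ occurs twice with opposite signs. No trace curve lies in $Z'$, so $Z\cdot\sum_C k(C)\,C\geq0$. Since $-Z$ is $\pi$-ample, there are no trace curves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Under either hypothesis there are no trace curves, by Lemma \ref{trace} or Lemma \ref{isol}. Consider the logarithmic conormal bundle $L=N_\G^*\otimes\OO_Y(D^\inv)$. For an invariant component $D_i$ put $K_i=\sum k(C)\,C$, summed over the curves along which $D_i$ is weak. By the transversal models, the residue map $L|_{D_i}\to\OO_{D_i}$ has zero divisor $K_i$. Therefore
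\[
L|_{D_i}\simeq\OO_{D_i}(-K_i).
\]
Since $N_\F$ is $\Q$-Gorenstein, $L^{\otimes m}\simeq\OO_Y(G)$ for some $m>0$ and some divisor $G$ supported on $D$. We claim that $G=0$.

A general compact curve $\Gamma$ in a non-invariant component lies in a fibre of $\pi$, so it is tangent to $\G$ by non-dicriticalness. It then lies in a leaf disjoint from $D^\inv$. Bott's connection gives $G\cdot\Gamma=0$.

If $\F$ has no saddle-node, all $K_i$ vanish. So $G$ has degree zero on the general compact curves of every component of $D$, and $G=0$ by Lemma \ref{neg} applied to $\pm G$.

Suppose now that $X-\{p\}$ is smooth. Then $D^\inv=E$, and Lemma \ref{neg} over $X-\{p\}$ shows that $G$ is supported on $E$. Let $C\subset E_i\cap E_j$ be a component of $K_i$. By (P2) and (P3), no surface is both strong and weak at the same point. So $C$ misses $K_j$, and $K_i\cdot C=-L\cdot C=0$. Thus each $K_i$ is nef with $K_i^2=0$. In other words, $-G$ is nef on $E$ and $G^2\cdot E_i=0$.

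A non-compact component $D_j$ fibres over a curve, and $G|_{D_j}$ is supported on the special fibre. The degree of $G$ on this fibre is zero, and it is non-positive on each of its components. So it is zero on each component, and $G^2\cdot D_j=0$. It follows that $G^2\cdot Z=0$.

Take a general surface $S\in|-lZ|$ with $l$ large. The divisor $G|_S$ is supported on an exceptional curve of $S$ and has self-intersection zero. Hence $G|_S=0$, and the claim follows.

Since $G=0$, all $K_i$ vanish in both cases, and $L^{\otimes m}$ has a nowhere vanishing section. Its residue along $D_i$ is a unit on $D_i$, with a constant value $c_i$ on the compact connected set $D_i\cap E$. Along a double curve $C\subset D_i\cap D_j$, the residues of a local generator of $L$ along $D_j$ and $D_i$ have quotient $\delta(D_i,C)$. As $C$ meets $E$, we get $\delta(D_i,C)^m=c_j/c_i$. The numbers $r_i=|c_i|^{1/m}$ contradict Lemma \ref{mod}.
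\end{proof}

\subsection{Dual Complexes with One Cycle}

We turn to Theorem \ref{T3}. By Theorem \ref{T1} we may assume $b(X,p)=1$. By Lemma \ref{isol} and the absence of saddle-nodes, the singular curves of $\G$ are the double curves of $E$, and all are non-degenerate. By (P1), the numbers $\delta(E_i,C)$ form a multiplicative cocycle on $\Delta$. This is the analogue of the residual representation of \cite{S}.

From now on we only use the cocycle relations and \eqref{CSf}, which have integer coefficients. By the Nullstellensatz we may replace the $\delta(E_i,C)$ by another solution of these relations, lying in a number field $\mathbb K\subset\C$.

Let $\tilde\Delta$ be the maximal abelian covering of $\Delta$. Its group is the product of a finite group with an infinite cyclic group $\langle t\rangle$. Let $\tilde Y\supset\tilde E$ be the corresponding covering of $Y\supset E$. The components of $\tilde E$, now denoted $E_i$, are compact and are indexed by the vertices of $\tilde\Delta$. There are $\mu_i\in\mathbb K^*$ with $\delta(E_i,C)=\mu_j/\mu_i$ for $C\subset E_i\cap E_j$. The finite group multiplies $\mu$ by roots of unity, and
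\[
\mu_{ti}=\lambda\mu_i
\]
for some $\lambda\in\mathbb K^*$. By \eqref{CSf}, the locally finite divisor $\sum\mu_iE_i$ is numerically trivial on $\tilde E$.

Write the pull-back of $Z$ as $\sum a_iE_i+Z'$, with $a_i>0$. After a small real perturbation of $Z$ we may assume that
\begin{equation}\label{generic}
a_i\re(\mu_j/\mu_i)\neq a_j\qquad\text{for adjacent vertices }i,j.
\end{equation}
We extend functions on the vertices, such as $a$ and $\mu$, affinely to each simplex. Call a real function $f$ {\it linear} if $\sum f_iE_i$ is numerically trivial on $\tilde E$. The real part of any complex multiple of a Galois conjugate of $\mu$ is linear.

\begin{lemma}\label{ascent}
Let $e$ be a vertex or an edge of $\tilde\Delta$, and $V_e$ the corresponding surface or curve. Let $f$ be linear with $f=a$ on $e$. Then
\[
A=\sum_{f_j>a_j}(f_j-a_j)\,E_j|_{V_e}
\]
is non-zero. If $e$ is a vertex, $A$ is nef and big.
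\end{lemma}

\begin{proof}
Numerically, $A$ is the sum of the ample class $-Z|_{V_e}$ and the effective divisor $Z'|_{V_e}+\sum_{f_j<a_j}(a_j-f_j)E_j|_{V_e}$. The latter has no component in common with $A$.
\end{proof}

\begin{prop}\label{arch}
The Galois conjugates of $\lambda$ all have modulus greater than one, or all have modulus less than one.
\end{prop}

\begin{proof}
Otherwise there are two conjugates $\lambda',\lambda''$, possibly equal, and $0<s<1$ with $|\lambda'|^s|\lambda''|^{1-s}=1$. Let $\mu',\mu''$ be the corresponding conjugates of $\mu$. The continuous function
\[
\Psi=|\mu'|^s|\mu''|^{1-s}/a
\]
descends to $\Delta$, so it has a positive maximum. Choose a maximum point $w$ interior to a simplex $e$ of least possible dimension. Put
\[
g'=a(w)\re\bigl(\mu'/\mu'(w)\bigr),\qquad g''=a(w)\re\bigl(\mu''/\mu''(w)\bigr),\qquad f=sg'+(1-s)g''.
\]
Near $w$ we have $(g')^s(g'')^{1-s}\leq a$, with equality at $w$. Differentiating along segments issuing from $w$, we get $f\leq a$ on every simplex containing $e$, and $f=a$ on $e$. By Lemma \ref{ascent}, $e$ is a triangle.

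There is then a line through $w$ in $e$ on which $g'=g''$. On this line $g'=g''=f=a$, so $\Psi\geq\Psi(w)$. The maximum is therefore attained on the boundary of $e$, against the choice of $e$.
\end{proof}

The next proof is in the spirit of the Bieri--Neumann--Strebel invariant \cite{BNS}. Its local step is a simple case of Nori's weak Lefschetz theorem \cite{N}.

\begin{prop}\label{integer}
If $|\lambda|>1$, then $\lambda^{-1}$ is an algebraic integer.
\end{prop}

\begin{proof}
For a vertex or an edge $e$ put $h(e)=\min_e|\mu|/a$. Then $h(te)=|\lambda|\,h(e)$, so each compact subset of $(0,\infty)$ contains $h(e)$ for only finitely many $e$. Let $M=\tilde Y-\tilde E$. By a {\it punctured neighbourhood} we mean the intersection of a neighbourhood with $M$. Let $M_+$ be a punctured regular neighbourhood of the union of the $E_i$ with $h(i)\geq1$.

\smallskip
{\it Claim. The meridian of every $E_i$ lies in the image of $H_1(M_+,\Z)$ in $H_1(M,\Z)$.}
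\smallskip

Let $P\to M$ be a principal $\Q/\Z$-covering with a section over $M_+$. It suffices to show that its monodromy along every meridian is trivial. We construct sections $s_i$ over punctured neighbourhoods of the $E_i$, such that $s_i=s_j$ near $V_e$ for every edge $e$ from $i$ to $j$ with $h(e)>0$. Where $h\geq1$ we use the given section. We continue by decreasing values of $h$.

Call an edge from $i$ to $j$ {\it ascending at $i$} if $a_i\re(\mu_j/\mu_i)>a_j$. If $|\mu|/a$ attains its minimum on an edge at the end $i$, then that edge is ascending at $i$, by differentiation and \eqref{generic}. Such edges will be treated together with $i$. So there are two steps.

{\it An edge $e$, with ends $j,k$, whose minimum $h(e)>0$ is attained only in the interior.} Let $w$ be a minimum point and $f=a(w)\re(\mu/\mu(w))$. Then $f=a$ on $e$, and $|\mu|\geq h(e)f$ everywhere. Lemma \ref{ascent} gives a triangle containing $e$ whose third vertex $l$ has $f_l>a_l$. The three vertices and the other two sides of this triangle have $h>h(e)$. So $s_j=s_l=s_k$ near the corresponding triple point. Small punctured neighbourhoods of $V_e$ are connected, hence $s_j=s_k$ near $V_e$.

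{\it A vertex $i$.} Let $f=a_i\re(\mu/\mu_i)$, so that $|\mu|\geq h(i)f$. Let $A$ be the nef and big divisor on $E_i$ given by Lemma \ref{ascent}. Its components are the edges ascending at $i$, and its support is connected by the Hodge index theorem. These edges have $h=h(i)$, and their other ends $j$ have $h>h(i)$. If two of them are sides of a triangle, the third side also has $h>h(i)$. So the $s_j$ glue to a section $s$ over a punctured neighbourhood of the support of $A$.

In particular the monodromy along the meridian of $E_i$ is trivial. So $P$ extends across the complement $E_i^\circ$ of the double curves in $E_i$. The component of $P|_{E_i^\circ}$ containing $s$ is a finite Galois covering, say of degree $d$. It extends to a finite morphism from a normal projective surface onto $E_i$, which is a trivial covering near the support of $A$. The pull-back of $A$ is nef and big, and its support has $d$ connected components. By the Hodge index theorem, $d=1$. Thus $s$ extends to a section $s_i$ over a punctured neighbourhood of $E_i$, compatible along the ascending edges. This proves the claim.

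\smallskip
The space $M$ is equivariantly homotopy equivalent to a covering of a finite complex. Under this equivalence $M_+$ goes into $\bigcup_{m\geq0}t^mF$ for a finite subcomplex $F$. The ring $\Z[t]$ is Noetherian, so the $1$-cycles of this union form a finitely generated $\Z[t]$-module. By the claim, the subgroup $\Lambda\subset H_1(M,\Z)$ generated by the meridians is finitely generated over $\Z[t]$.

Sending the meridian of $E_i$ to $\mu_i$ defines a homomorphism $\Lambda\to\mathbb K$. Indeed, by the exact sequence of the pair $(\tilde Y,M)$, we must check that $\sum\mu_i\,(E_i\cdot z)=0$ for every $z\in H_2(\tilde Y,\Z)$. The class $z$ is carried by a finite union $E'$ of components, which is a projective variety. The coordinates of $\sum\mu_iE_i$ in a $\Q$-basis of $\mathbb K$ are rational divisors, numerically trivial on $E'$. A numerically trivial line bundle on a projective scheme has a power in $\mathrm{Pic}^0$ \cite[Corollary 1.4.38]{Laz}, so these divisors vanish on $z$.

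The image of $\Lambda$ is a finitely generated $\Z[\lambda]$-module which contains $\mu_i\,\Z[\lambda,\lambda^{-1}]$. Hence $\lambda^{-1}$ is integral over $\Z[\lambda]$. Multiplying an integral equation by a power of $\lambda$, we get $\lambda^{-1}=Q(\lambda)$ with $Q\in\Z[x]$. Multiplying this by $\lambda^{-\deg Q}$, we get a monic equation for $\lambda^{-1}$ over $\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Proposition \ref{arch}, after replacing $t$ by $t^{-1}$ if necessary, all conjugates of $\lambda$ have modulus greater than one. By Proposition \ref{integer}, $\lambda^{-1}$ is a non-zero algebraic integer. Its norm is then a non-zero integer of modulus less than one, which is absurd.
\end{proof}

\subsection{Sharpness}

\begin{example}\label{cusp}
Let $\mathfrak o$ be the ring of integers of a totally real number field of degree $n\geq2$, and $U$ its group of totally positive units. The {\it Hilbert modular cusp} $(X_n,p)$ is the normal isolated singularity with
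\[
X_n-\{p\}=\Bigl\{z\in\mathbb H^n:\prod_k\im z_k>1\Bigr\}\big/(\mathfrak o\rtimes U).
\]
It has toroidal resolutions whose dual complex is a torus of dimension $n-1$ \cite{E}, so $b(X_n,p)=n-1$.

Let $\F$ be the modular foliation $dz_1=0$, which is regular off $p$. Near each point of the exceptional divisor $\{x_1\cdots x_r=0\}$, the function $2\pi iz_1$ is $\sum\nu_k\log x_k$ plus a holomorphic function, with all $\nu_k>0$. So $\im z_1$, which is constant on local leaves, tends to infinity there. Hence there is no separatrix through $p$.

After blow-ups, the pull-back of $\F$ by a test germ at $p$ is locally given by closed logarithmic forms, with positive residues along all curves sent to $p$. So $\F$ is non-dicritical and has no saddle-node.

The germ $X_3$ shows that Theorem \ref{T3} fails for $b(X,p)=2$. The product $X_2\times\C^{n-2}$ has $b=1$. It shows that in no dimension can the hypothesis of Theorem \ref{T1} be weakened to $b(X,p)\leq1$, and that Theorem \ref{T3} needs its hypothesis in codimension two.
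\end{example}

These examples suggest that, for isolated singularities, Theorem \ref{T3} might hold whenever $b(X,p)<n-1$. We do not know this for $n\geq4$. Nor do we know whether saddle-nodes can be allowed in Theorem \ref{T3}.

\begin{thebibliography}{99}

\bibitem{BNS} R. Bieri, W. D. Neumann and R. Strebel, {\it A geometric invariant of discrete groups}, Invent. Math. {\bf 90} (1987), 451--477.

\bibitem{BCHM} C. Birkar, P. Cascini, C. D. Hacon and J. McKernan, {\it Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. {\bf 23} (2010), 405--468.

\bibitem{B} M. Brunella, {\it Birational geometry of foliations}, IMPA Monographs 1, Springer, 2015.

\bibitem{C} C. Camacho, {\it Quadratic forms and holomorphic foliations on singular surfaces}, Math. Ann. {\bf 282} (1988), 177--184.

\bibitem{CS} C. Camacho and P. Sad, {\it Invariant varieties through singularities of holomorphic vector fields}, Ann. of Math. {\bf 115} (1982), 579--595.

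\bibitem{Cano} F. Cano, {\it Reduction of the singularities of codimension one singular foliations in dimension three}, Ann. of Math. {\bf 160} (2004), 907--1011.

\bibitem{CC} F. Cano and D. Cerveau, {\it Desingularization of non-dicritical holomorphic foliations and existence of separatrices}, Acta Math. {\bf 169} (1992), 1--103.

\bibitem{CM} F. Cano and J.-F. Mattei, {\it Hypersurfaces int\'egrales des feuilletages holomorphes}, Ann. Inst. Fourier {\bf 42} (1992), 49--72.

\bibitem{CRV} F. Cano and M. Ravara-Vago, {\it Partial separatrices and local Brunella's alternative}, arXiv:1411.7349.

\bibitem{CaSp} P. Cascini and C. Spicer, {\it MMP for co-rank one foliations on threefolds}, Invent. Math. {\bf 225} (2021), 603--690.

\bibitem{D} P. Deligne, {\it Th\'eorie de Hodge, III}, Publ. Math. IH\'ES {\bf 44} (1974), 5--77.

\bibitem{E} F. Ehlers, {\it Eine Klasse komplexer Mannigfaltigkeiten und die Aufl\"osung einiger isolierter Singularit\"aten}, Math. Ann. {\bf 218} (1975), 127--156.

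\bibitem{GM} M. Goresky and R. MacPherson, {\it Stratified Morse theory}, Springer, 1988.

\bibitem{HL} H. A. Hamm and L\^e D. T., {\it Local generalizations of Lefschetz--Zariski theorems}, J. Reine Angew. Math. {\bf 389} (1988), 157--189.

\bibitem{J} J.-P. Jouanolou, {\it \'Equations de Pfaff alg\'ebriques}, Lecture Notes in Math. 708, Springer, 1979.

\bibitem{K} I. Kupka, {\it The singularities of integrable structurally stable Pfaffian forms}, Proc. Nat. Acad. Sci. U.S.A. {\bf 52} (1964), 1431--1432.

\bibitem{Laz} R. Lazarsfeld, {\it Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{L} F. Loray, {\it A preparation theorem for codimension-one foliations}, Ann. of Math. {\bf 163} (2006), 709--722.

\bibitem{MM} J.-F. Mattei and R. Moussu, {\it Holonomie et int\'egrales premi\`eres}, Ann. Sci. \'Ecole Norm. Sup. {\bf 13} (1980), 469--523.

\bibitem{N} M. V. Nori, {\it Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. {\bf 16} (1983), 305--344.

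\bibitem{S} E. A. Santos, {\it Invariant curves for holomorphic foliations on singular surfaces}, arXiv:1810.11753.

\bibitem{SS} C. Spicer and R. Svaldi, {\it Local and global applications of the Minimal Model Program for co-rank one foliations on threefolds}, arXiv:1908.05037.

\bibitem{T} M. Toma, {\it A short proof of a theorem of Camacho and Sad}, Enseign. Math. {\bf 45} (1999), 311--316.

\end{thebibliography}

\end{document}
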